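# A Second-Moment Proof of the Global Rate for Log-concave and $s$-concave MLEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doss and Wellner proved that the maximum likelihood estimator (MLE) of an $s$-concave density on $\mathbb R$ has Hellinger error $O_p(n^{-2/5})$ for every $s>-1$. This paper proves their theorem without entropy bounds, chaining or a prior consistency theorem. The tools are secant inequalities for convex functions, Cauchy–Schwarz and Doob's $L_2$ inequality. The proof also bounds the risk uniformly over the class. A short separate argument covers their extension to concave-transformed classes.

## 1. Introduction and overview

### 1.1. Preliminary definitions and notation

For a nondecreasing $h:[-\infty,\infty]\to[0,\infty]$, let $\mathcal P_h$ consist of the densities $p=h\circ\varphi$ with $\varphi:\mathbb R\to[-\infty,\infty)$ concave and upper semicontinuous. These densities are unimodal. The *$s$-concave* class is $\mathcal P_s=\mathcal P_{h_s}$, where
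$$
h_s(y)=(-y)_+^{1/s}\quad(s<0),\qquad h_0(y)=e^y,\qquad h_s(y)=y_+^{1/s}\quad(s>0).
$$
The classes grow as $s$ decreases, and $\mathcal P_0$ is the log-concave class.

The observations $X_1,\dots,X_n$ are i.i.d. with density $p_0$, law $P_0$ and distribution function $F$. Their empirical measure and distribution function are $\mathbb P_n$ and $\mathbb F_n$. Put
$$
\nu_n=\mathbb P_n-P_0,\qquad \Lambda_n(p)=\mathbb P_n\log\frac p{p_0},\qquad H^2(p,q)=\frac12\int(\sqrt p-\sqrt q)^2 .
$$
For an interval $I$ of length $|I|$, let $\|f\|_I$ be $\sup_I|f|$ plus the total variation of $f$ on $I$. Derivatives of convex and concave functions are taken from the right. The notation $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Unless stated otherwise, $C$ depends only on $s$.

### 1.2. Motivation

On a single interval, the empirical process of a function is bounded by its variation times a Kolmogorov–Smirnov statistic. Hellinger distance does not control variation in general. For $s$-concave densities it does so locally, because the slope of a convex function is trapped between neighbouring secant slopes. The error in this comparison depends only on the curvature of the *true* density. One deterministic partition therefore serves for every candidate density, and the class need not be covered.

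### 1.3. Review of earlier work

**Entropy methods.** The rate is due to Doss and Wellner [6, Theorems 3.2 and 4.3]. Their proof combines the consistency theory of [15], the entropy bounds for convex functions of [3, 7, 8], a bracketing construction over both range and domain, and a general rate theorem based on chaining. Kim and Samworth [11] proved a uniform risk bound for $s=0$, also by bracketing, together with a matching minimax lower bound.

**Arguments using intervals.** The work closest in spirit is that of Kim, Guntuboyina and Samworth [10]. They bound the total variation error of the log-concave MLE by a Kolmogorov–Smirnov statistic when $p_0$ is nearly log-affine. They also derive pointwise bounds from Hellinger closeness, but their Hellinger rates use local entropy. The reductions to convex sets in [9, 12] are designed for higher dimensions, and the corresponding discrepancy on the line has order $n^{-1/2}$ rather than $n^{-4/5}$. The methods of [1, 4] concern other estimators and lose logarithmic factors.

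### 1.4. What is done here

Section 2 excludes densities with tall spikes. Section 3 states a local variation inequality, which is the new ingredient, and the rate theorem. The complete proof of that theorem consists of Section 2, Section 6.1 and Lemma 7.1.

Section 4 states the extension to general $h$. Its proof, in Section 6.2 and Lemma 7.2, does use brackets, which are constructed from scratch. It is not needed for any of the classes $\mathcal P_s$. Section 5 gives a summary.

## 2. Maximum likelihood estimators: basic properties

For $s>-1$ the MLE $\widehat p_n$ over $\mathcal P_s$ exists once $n$ is large enough [15]. The only property of it used below is $\Lambda_n(\widehat p_n)\ge0$. Since $\mathcal P_s\subset\mathcal P_{-1/2}$ for $s\ge0$, it suffices to treat $-1<s<0$. Then
$$
p=\psi^{-\gamma},\qquad \gamma=-1/s>1,\qquad \psi=-\varphi\ \text{ convex}.
$$

**Lemma 2.1.** *Let $h\circ\varphi\in\mathcal P_h$, $b<\varphi(y)$ and $0<h(b)<\infty$. If $|x-y|\ge2/h(b)$, then*
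$$
\varphi(x)\le\varphi(y)-\tfrac12\{\varphi(y)-b\}\,h(b)\,|x-y|.
$$

*Proof.* Let $z$ lie between $y$ and $x$, at distance $2/h(b)$ from $y$. If $\varphi(z)\ge b$, the density has mass at least $2$ between $y$ and $z$. Hence $\varphi(z)<b$. Beyond $z$, the function $\varphi$ lies below its secant through $y$ and $z$. ∎

In particular $\varphi$ tends to $-\infty$ in both directions and attains its maximum at some $y$. For $h=h_s$ this maximum is negative, since otherwise letting $b\uparrow0$ would give $\varphi=-\infty$ off $y$. Thus $p$ is bounded.

The next statement is a finite-sample form of the boundedness arguments in [14, 15].

**Proposition 2.1.** *For $-1<s<0$ and $B\ge1$ there are $\epsilon>0$ and $K\ge1$, depending only on $s$ and $B$, with the following property. If $p_0\le B$, $F(0)=1/2$ and $\|\mathbb F_n-F\|_\infty\le\epsilon$, then every $p\in\mathcal P_s$ with $\mathbb P_n\log p\ge-B$ satisfies*
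$$
\sup p\le K,\qquad p(0)\ge1/K. \tag{2.1}
$$

*Proof.* Let $y$ maximize $\varphi$, and put $M=p(y)$ and $M_\delta=\sup_{|x-y|\ge\delta}p(x)$. Write $\varphi(y)=-u$, so that $M=u^{-\gamma}$. For fixed $\delta>0$ and large $M$, Lemma 2.1 with $b=-2u$ gives $\varphi(x)\le-2^{-\gamma-1}\delta u^{1-\gamma}$ whenever $|x-y|\ge\delta$. Hence $M_\delta=O(M^{1-\gamma})$. So there is a $\rho>0$ such that, for each $\delta>0$,
$$
M^\rho M_\delta\to0\quad\text{as }M\to\infty,\text{ uniformly over the class.} \tag{2.2}
$$

Take $\theta=\rho/(1+\rho)$, $\epsilon=\theta/4$ and $\delta=\theta/(4B)$. The interval $(y-\delta,y+\delta)$ has empirical mass at most $2\delta B+2\epsilon=\theta$. Therefore
$$
-B\le\mathbb P_n\log p\le\theta\log M+(1-\theta)\log M_\delta=(1-\theta)\log(M^\rho M_\delta),
$$
and (2.2) bounds $M$ from above.

By unimodality, $p\le p(0)$ on a closed half-line with endpoint $0$. That half-line has empirical mass at least $1/4$. Thus $-B\le\frac34\log M+\frac14\log p(0)$, which bounds $p(0)$ from below. ∎

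## 3. Main results: log-concave and $s$-concave classes

Let $-1<s<0$ and $p_0=\psi_0^{-\gamma}\in\mathcal P_s$. The class, the Hellinger distance and likelihood ratios are invariant under affine changes of variable, so assume
$$
F(0)=1/2,\qquad p_0(0)=1. \tag{3.1}
$$
Let $Q=F^{-1}$, with $Q(0)$ and $Q(1)$ the possibly infinite endpoints of the support. For an integer $k\ge10$ define
$$
t_j=\tfrac12(j/k)^9,\qquad t_{2k-j}=1-t_j\qquad(0\le j\le k).
$$
Put $x_j=Q(t_j)$, so that $x_k=0$. The *cells* $I_j=(x_{j-1},x_j]\cap\mathbb R$, $1\le j\le2k$, have probabilities $\pi_j=t_j-t_{j-1}$.

Call $j$ *inner* if $5\le j\le2k-4$. All sums over $j$ run over inner indices. The eight outer cells have total probability $(4/k)^9$, and the exponent $9$ is chosen so that they are unlikely to contain data. For inner $j$, the curvature of $\psi_0$ near $I_j$ is measured by
$$
\eta_j=\frac{|I_j|\,\{\psi_0'(x_{j+3})-\psi_0'(x_{j-4})\}}{\psi_0(x_j)} .
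$$

**Proposition 3.1.** *For inner $j$, $|i-j|\le3$ and $x\in[x_{j-4},x_{j+3}]$,*
$$
\pi_i\asymp\pi_j,\qquad |I_i|\asymp|I_j|,\qquad \psi_0(x)\asymp\psi_0(x_j),\qquad |I_j|\,|\psi_0'(x)|\lesssim\psi_0(x_j). \tag{3.2}
$$
*Moreover,*
$$
\sum_j\eta_j\sqrt{\pi_j}\lesssim k^{-3/2}. \tag{3.3}
$$

The following inequality takes the place of an entropy bound.

**Proposition 3.2.** *Let $p\in\mathcal P_s$ satisfy (2.1), and put $m=\sqrt{p/p_0}-1$. Choose any points $y_i\in I_i$, $2\le i\le 2k-1$, and let $a_j=\max_{|i-j|\le3}|m(y_i)|$. Then for inner $j$,*
$$
\|m\|_{I_j}\lesssim a_j+\eta_j,
$$
*with a constant depending only on $s$ and $K$.*

Summing over the cells leads to a squared Hellinger error of order $k/n+k^{-3/2}n^{-1/2}$. The choice $k\asymp n^{1/5}$ gives the main theorem.

**Theorem 3.1.** *For each $s>-1$ there is a constant $C_s$ with the following property. For every $n$, every $p_0\in\mathcal P_s$ and every estimator $\widehat p_n\in\mathcal P_s$ with $\Lambda_n(\widehat p_n)\ge0$,*
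$$
E\,H^2(\widehat p_n,p_0)\le C_s\,n^{-4/5}.
$$
*In particular, the MLE satisfies $H(\widehat p_n,p_0)=O_p(n^{-2/5})$.*

**Corollary 3.1.** *Under the same assumptions, $\int|\widehat p_n-p_0|=O_p(n^{-2/5})$ and $\Lambda_n(\widehat p_n)=O_p(n^{-4/5})$.*

These statements contain Theorem 3.2 and Corollaries 3.1 and 3.2 of [6]. The uniform risk bound is due to [11] for $s=0$, and was left open in [6] for $s<0$.

## 4. Main results: general $h$-transformed classes

Let $h:[-\infty,\infty]\to[0,\infty]$ be continuous and nondecreasing, with $h(-\infty)=0$ and $h(\infty)=\infty$. Put $g=\sqrt h$ and $y_\infty=\sup\{y:h(y)<\infty\}$.

**Assumption 4.1.**

- **(A.1)** The function $g$ is locally Lipschitz on $(-\infty,y_\infty)$. For some $\alpha>0$, its a.e. derivative satisfies $g'(y)=O(|y|^{-\alpha-1})$ as $y\to-\infty$.
- **(A.2)** If $y_\infty<\infty$, then for some $\beta>1$ the product $(y_\infty-y)^\beta h(y)$ stays bounded away from $0$ and $\infty$ as $y\uparrow y_\infty$.
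- **(A.3)** If $y_\infty=\infty$, then for some $\rho,A>0$, $h(y)^\rho h(-Ay)\to0$ as $y\to\infty$.

Write $N_{[\,]}(\epsilon,\mathcal F,L_r)$ for the least number of brackets of $L_r$ size at most $\epsilon$ that cover $\mathcal F$. Let $\mathcal P_h(K)$ be the set of $p\in\mathcal P_h$ satisfying (2.1).

**Proposition 4.1.** *If $r\ge1$ and (A.1) holds with $\alpha>1/r$, then for all $\epsilon>0$,*
$$
\log N_{[\,]}\bigl(\epsilon,\{\sqrt p:p\in\mathcal P_h(K)\},L_r\bigr)\le C_{h,K,r}\,\epsilon^{-1/2}.
$$

**Theorem 4.1.** *Let Assumption 4.1 hold with $\alpha>1/2$, and let $p_0\in\mathcal P_h$. If $\widehat p_n\in\mathcal P_h$ and $\Lambda_n(\widehat p_n)\ge0$, then $H(\widehat p_n,p_0)=O_p(n^{-2/5})$.*

The hypotheses of [6, Theorem 4.3] imply those of Theorem 4.1. The theorem also applies to the MLE over any subclass containing $p_0$, which gives [6, Corollary 4.3].

## 5. Summary and further problems

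For $s$-concave densities, the global rate follows from a deterministic variation inequality and the second moments of $O(n^{1/5})$ local Kolmogorov–Smirnov statistics. The condition $s>-1$ is used twice. It makes a spike costly in likelihood, and it makes the function $G$ of Section 6.1 concave.

Proposition 3.2 recovers $\psi-\psi_0$ from $p/p_0$ with bounded distortion. Assumption 4.1 gives no lower bound on $h'$, so that step is unavailable for general $h$. I do not know whether Theorem 4.1 has a proof by second moments alone.

## 6. Main results: proofs

### 6.1. The $s$-concave classes

**Proof of Proposition 3.1.** On $(0,1)$ put $G=(\psi_0\circ Q)^{1-\gamma}$ and $\tau(t)=t\wedge(1-t)$. Since $Q'=(\psi_0\circ Q)^\gamma$, the locally Lipschitz function $G$ has derivative
$$
G'=(1-\gamma)\,\psi_0'\circ Q,
$$
which is nonincreasing. Thus $G$ is positive and concave with $G(1/2)=1$, and consequently
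$$
2\tau\le G\le2,\qquad |G'|\le G/\tau. \tag{6.1}
$$
(This concavity is known, see [2]. The derivative bound is the Csörgő–Révész condition studied in [13].)

Divide the inner indices $j\le k$ into blocks $\ell\le j<2\ell$, where $\ell=4,8,16,\dots$ and $\ell\le k$. Fix a block. Let $T$ be the union of its intervals $[t_{j-4},t_{j+3}]$, and put $\tau_\ell=(\ell/k)^9$. The interval $T$ consists of at most $\ell+6$ grid intervals, each of length $\asymp\tau_\ell/\ell$, and $\tau\asymp\tau_\ell$ on $T$.

By (6.1), $\log G$ therefore has bounded oscillation on $T$. If $\Psi$ is any value of $\psi_0$ on $Q(T)$, then throughout $Q(T)$ and for all cells in it,
$$
\psi_0\asymp\Psi,\qquad |\psi_0'|\lesssim\Psi^{1-\gamma}/\tau_\ell,\qquad \pi_i\asymp\tau_\ell/\ell,\qquad |I_i|\asymp\Psi^\gamma\tau_\ell/\ell .
$$
This proves (3.2).

The increments $\psi_0'(x_{j+3})-\psi_0'(x_{j-4})$ telescope, and their sum over the block is at most $14\sup_{Q(T)}|\psi_0'|$. Hence the sum of $\eta_j$ over the block is $\lesssim1/\ell$. The block thus contributes $\lesssim\ell^{-1}(\tau_\ell/\ell)^{1/2}=\ell^3k^{-9/2}$ to (3.3), and these terms add up to $\lesssim k^{-3/2}$. The indices $j>k$ are treated in the same way, with blocks formed according to $2k+1-j$. ∎

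**Proof of Proposition 3.2.** Write $p=\psi^{-\gamma}$, $\Psi=\psi_0(x_j)$ and $\sigma=a_j+\eta_j$. Constants may now depend on $K$, and (3.2) is used throughout. A constant $c\in(0,1/2]$ will be fixed in the first case.

*Case 1: $\sigma\le c$.* Let $d=\psi-\psi_0$. Since $\psi/\psi_0=(1+m)^{-2/\gamma}$, we have $|d(y_i)|\lesssim a_j\Psi$ for $|i-j|\le3$. In particular, $\psi$ is finite on $[y_{j-3},y_{j+3}]$.

The points $y_{j+1}$ and $y_{j+3}$ are at least $|I_{j+2}|$ apart. For $x\in I_j$, convexity of $\psi$ and then of $\psi_0$ gives
$$
\psi'(x)\le\frac{\psi(y_{j+3})-\psi(y_{j+1})}{y_{j+3}-y_{j+1}}\le\psi_0'(x_{j+3})+\frac{Ca_j\Psi}{|I_j|}.
$$
The secant through $y_{j-3}$ and $y_{j-1}$ likewise gives $\psi'(x)\ge\psi_0'(x_{j-4})-Ca_j\Psi/|I_j|$. Since $\psi_0'(x)$ lies between $\psi_0'(x_{j-4})$ and $\psi_0'(x_{j+3})$, it follows that $|I_j|\,|d'|\lesssim\sigma\Psi$ on $I_j$. Integrating from $y_j$ gives $|d|\lesssim\sigma\Psi$ there.

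By the quotient rule and (3.2), $w=d/\psi_0$ satisfies
$$
|w|+|I_j|\,|w'|\le C'\sigma\quad\text{on }I_j,
$$
where $C'$ does not depend on $c$. Fix $c$ so that $C'c\le1/2$. Then $|w|\le1/2$, and $m=(1+w)^{-\gamma/2}-1$ satisfies $\|m\|_{I_j}\lesssim\sigma$.

*Case 2: $\sigma>c$.* It is now enough to show $\|m\|_{I_j}\lesssim1+a_j$. First,
$$
\sup_{I_j}p\lesssim(1+a_j)^2p_0(x_j). \tag{6.2}
$$
For $j\in\{k,k+1\}$ this holds because $p\le K$ and $p_0(x_j)\asymp p_0(0)=1$. For other $j$, one of the points $y_{j\pm1}$, say $y$, lies between $I_j$ and $0$. For $x\in I_j$, unimodality and (2.1) give
$$
p(x)/K^2\le p(x)\wedge p(0)\le p(y)\le(1+a_j)^2p_0(y),
$$
which proves (6.2).

Each of $\sqrt p$ and $1/\sqrt{p_0}$ has at most two monotone pieces on $I_j$, so its variation there is at most twice its supremum. By (6.2), their product $1+m$ has supremum and variation $\lesssim1+a_j$. ∎

**Proof of Theorem 3.1 and Corollary 3.1.** As explained above, assume $-1<s<0$ and (3.1). Take $k=10\vee\lceil n^{1/5}\rceil$.

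**Step 1: A good event.** Put $\kappa=\gamma/(\gamma-1)$. Since $p_0\circ Q=G^\kappa$, (6.1) gives $p_0\le2^\kappa$ and $\log p_0(X_i)\ge-\kappa\xi_i$. Here the $\xi_i=-\log\{2\tau(F(X_i))\}$ are independent standard exponential variables.

Take $\epsilon$ and $K$ from Proposition 2.1 with $B=2^\kappa\vee2\kappa$. Let $\Omega_n$ be the event that $n^{-1}\sum_i\xi_i\le2$, that $\|\mathbb F_n-F\|_\infty\le\epsilon$, and that the outer cells contain no observation. Chebyshev's inequality and Lemma 7.1 give
$$
\Pr(\Omega_n^c)\le\frac1n+\frac{16}{n\epsilon^2}+n(4/k)^9\lesssim n^{-4/5}.
$$
On $\Omega_n$ we have $\mathbb P_n\log\widehat p_n\ge\mathbb P_n\log p_0\ge-B$, so $\widehat p_n$ satisfies (2.1).

**Step 2: A pathwise bound on $\Omega_n$.** Write $H=H(\widehat p_n,p_0)$, $\Lambda=\Lambda_n(\widehat p_n)$ and $m=\sqrt{\widehat p_n/p_0}-1$. Then $P_0m=-H^2$ and $P_0m^2\le2H^2$. From $\log(1+m)\le m$ comes the standard inequality (see [5])
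$$
H^2+\tfrac12\Lambda\le\nu_n m .
$$

Choose $y_i\in I_i$ at which $m^2$ is at most its $P_0$-average over $I_i$. By (3.2),
$$
\sum_j\pi_ja_j^2\lesssim P_0m^2\le2H^2 .
$$
The outer cells contain no data and $m\ge-1$, so they contribute at most $(4/k)^9$ to $\nu_nm$. For the inner cells let $D_j=\sup_{x\in I_j}|\nu_n((x_{j-1},x])|$. Lemma 7.1, Proposition 3.2 and Cauchy–Schwarz yield
$$
H^2+\Lambda\lesssim\sum_j(a_j+\eta_j)D_j+k^{-9}
\lesssim H\Bigl(\sum_j\frac{D_j^2}{\pi_j}\Bigr)^{1/2}+\sum_j\eta_jD_j+k^{-9}.
$$
Absorbing the factor $H$ into the left side gives
$$
H^2+\Lambda\lesssim Z_n:=\sum_j\frac{D_j^2}{\pi_j}+\sum_j\eta_jD_j+k^{-9}. \tag{6.3}
$$

**Step 3: Expectations.** The cells and the $\eta_j$ are deterministic, and $ED_j^2\le8\pi_j/n$ by Lemma 7.1. Hence (3.3) gives
$$
EZ_n\lesssim\frac kn+\frac1{k^{3/2}\sqrt n}+k^{-9}\lesssim n^{-4/5}.
$$
Since $H^2\le1$ and $\Lambda\ge0$, we obtain $EH^2\lesssim EZ_n+\Pr(\Omega_n^c)\lesssim n^{-4/5}$. The corollary follows from (6.3), Markov's inequality and $\int|\widehat p_n-p_0|\le2\sqrt2\,H$. ∎

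### 6.2. The $h$-transformed classes

In this subsection constants may depend on $h$, $K$ and $r$.

**Proof of Proposition 4.1.** The range of $\varphi$ is cut at dyadic levels, as in [6]. Writing $\sqrt p$ as a sum of layers makes it unnecessary to join brackets between levels or to partition $\mathbb R$.

Translate the argument of $h$ so that $K<h(0)<\infty$. Then $\varphi\le0$ for $h\circ\varphi\in\mathcal P_h(K)$, and $g'(y)\lesssim(1+|y|)^{-\alpha-1}$ for a.e. $y\le0$. Fix $b<b'$ with $0<h(b)\le h(b')<1/K$. Since $\varphi(0)>b'$, Lemma 2.1 gives $\varphi(x)\le-c|x|$ for $|x|\ge2/h(b)$, with $c>0$ fixed.

Let $b_i=1-2^i$ for $i\ge0$. For $i\ge1$ define
$$
v_i=2^{-i}(\varphi-b_i)_+,\qquad \Phi_i(v)=g\bigl((b_i+2^iv)\wedge b_{i-1}\bigr)-g(b_i)\quad(0\le v\le1).
$$
By telescoping, $\sqrt p=\sum_{i\ge1}\Phi_i(v_i)$. Each $\Phi_i$ is nondecreasing, with Lipschitz constant $\lesssim2^{-i\alpha}$. Each $v_i$ takes values in $[0,1]$, is concave on a subinterval of $[-C2^i,C2^i]$, and vanishes elsewhere.

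Put $\lambda=\alpha-1/r>0$ and $\epsilon_i=2^{i\lambda/2}\epsilon$. Rescale $[-C2^i,C2^i]$ to $[0,1]$ and bracket $v_i$ by Lemma 7.2 at accuracy $\epsilon_i$, truncating the brackets to $[0,1]$. A single bracket suffices once $\epsilon_i\ge1$. Scaling back and applying $\Phi_i$ gives brackets for the $i$th layer of size $\lesssim2^{-i\lambda}\epsilon_i$.

The sums of these brackets cover the functions $\sqrt p$. Their size is $\lesssim\sum_i2^{-i\lambda/2}\epsilon\lesssim\epsilon$, and the logarithm of their number is $\lesssim\sum_i\epsilon_i^{-1/2}\lesssim\epsilon^{-1/2}$. ∎

**Proof of Theorem 4.1.**

**Step 1: Reduction to $\mathcal P_h(K)$.** Proposition 2.1 used only unimodality, a finite maximum and (2.2). To check the last two properties, let $y$ maximize $\varphi$ and let $|x-y|\ge\delta$. Note that (A.1) gives $h(z)=O(|z|^{-2\alpha})$ as $z\to-\infty$, with $2\alpha>1$.

If $y_\infty<\infty$, translate so that $y_\infty=0$. As in Section 2, $\beta>1$ forces $\varphi(y)=-u<0$. For large $M$ we have $M\asymp u^{-\beta}$, and Lemma 2.1 with $b=-2u$ gives $\varphi(x)\le-c\delta u^{1-\beta}$. Thus $M_\delta=O(u^{\beta-1})=O(M^{1/\beta-1})$, and (2.2) follows.

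If $y_\infty=\infty$, put $u=\varphi(y)$, so that $M=h(u)<\infty$. For large $M$, Lemma 2.1 with $b=u/2$ gives $\varphi(x)\le u-\delta u\,h(u/2)/4\le-Au$. Now (2.2) follows from (A.3).

Translate the data so that $F(0)=1/2$. The density $p_0$ is bounded, and it is $O(|x|^{-2\alpha})$ by Lemma 2.1. Hence $\int p_0^{1-t}<\infty$ for small $t>0$, so $P_0|\log p_0|<\infty$. The law of large numbers, the Glivenko–Cantelli theorem and Proposition 2.1 now provide a $K$ such that $p_0\in\mathcal P_h(K)$ and $\widehat p_n\in\mathcal P_h(K)$ with probability tending to one.

**Step 2: The rate.** Wong and Shen [16, Theorem 1] prove that there are universal constants $c_1,\dots,c_4>0$ with the following property. Suppose that a class $\mathcal F$ of densities and a number $\epsilon>0$ satisfy
$$
\int_{\epsilon^2/2^8}^{\sqrt2\epsilon}\sqrt{\log N_{[\,]}(u/c_3,\{\sqrt p:p\in\mathcal F\},L_2)}\,du\le c_4\sqrt n\,\epsilon^2 .
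$$
Then, outside an event of outer probability at most $4e^{-c_2n\epsilon^2}$, every $p\in\mathcal F$ with $\|\sqrt p-\sqrt{p_0}\|_2\ge\epsilon$ has $\Lambda_n(p)<-c_1\epsilon^2$.

For $\mathcal F=\mathcal P_h(K)$, Proposition 4.1 bounds the integral by $C\epsilon^{3/4}$. The condition therefore holds for $\epsilon=Rn^{-2/5}$ with $R$ a large constant. Since $\Lambda_n(\widehat p_n)\ge0$, the theorem follows. ∎

## 7. Appendix: technical lemmas

The first lemma is classical.

**Lemma 7.1.** *Let $I=(a,b]\cap\mathbb R$ have probability $\pi=P_0(I)\le1/2$, and put $D=\sup_{x\in I}|\nu_n((a,x])|$. Then*
$$
ED^2\le8\pi/n,\qquad |\nu_n(f1_I)|\le2\|f\|_I\,D
$$
*for every $f$ of bounded variation on $I$. Also $E\|\mathbb F_n-F\|_\infty^2\le16/n$.*

*Proof.* The variables $U_i=F(X_i)-F(a)\pmod 1$ are uniform. Let $\mathbb U_n$ be their empirical distribution function. Each process $1\{U_i>t\}/(1-t)$ is a martingale in $t\in[0,1)$, and hence so is $W(t)=(\mathbb U_n(t)-t)/(1-t)$. Doob's inequality gives
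$$
ED^2\le E\sup_{t\le\pi}W(t)^2\le4EW(\pi)^2=\frac{4\pi}{n(1-\pi)}\le\frac{8\pi}n .
$$
Splitting $\mathbb R$ at the median gives the last assertion.

Every subinterval $J$ of $I$ has $|\nu_n(J)|\le2D$. Write $f=f(a+)+f_1-f_2$, where $f_1,f_2\ge0$ are nondecreasing and $\sup f_1+\sup f_2$ is the variation of $f$. The level sets of $f_i$ are intervals, so
$$
|\nu_n(f_i1_I)|=\Bigl|\int_0^{\sup f_i}\nu_n(\{x\in I:f_i(x)>t\})\,dt\Bigr|\le2D\sup f_i .
$$
Adding the three terms finishes the proof. ∎

The second lemma is used only in Section 6.2. It is a bracketing form of results in [3, 7, 8]. Its first step is Bronshtein's bound, obtained here by the Kolmogorov–Tikhomirov rounding argument. Its second step refines the mesh near the endpoints, an idea used in [8].

**Lemma 7.2.** *Let $\mathcal V$ be the class of functions $v:[0,1]\to[0,1]$ that are concave on some interval and zero outside it. For $r\ge1$ and $\epsilon>0$,*
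$$
\log N_{[\,]}(\epsilon,\mathcal V,L_r)\le C_r\,\epsilon^{-1/2}.
$$

*Proof.* In each step one bracket suffices at accuracy $1$ or more, so let $\epsilon<1$.

*Step 1: $v$ is concave and $1$-Lipschitz on $[0,1]$.* Put $v^*(z)=\max_{0\le x\le1}\{zx+v(x)-x^2/2\}$. This is the Legendre transform of a $1$-strongly convex function, so it is convex with a $1$-Lipschitz derivative. By duality,
$$
v(x)-x^2/2=\min_{|z|\le2}\{v^*(z)-zx\}.
$$
Thus $\|v_1-v_2\|_\infty\le\sup_{[-2,2]}|v_1^*-v_2^*|$.

For an integer $L\ge1$, record the numbers $\lfloor L^2v^*(i/L)\rfloor$, $|i|\le2L$. The first two have $O(L^2)$ possible values each, and all second differences lie in $\{-1,0,1,2\}$. There are therefore $e^{O(L)}$ records. By linear interpolation, two transforms with the same record differ by at most $2L^{-2}$ on $[-2,2]$. Taking $L\asymp\epsilon^{-1/2}$ gives $e^{O(\epsilon^{-1/2})}$ brackets of uniform width $\epsilon$.

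*Step 2: $v$ is concave on $(0,1)$.* For $i\ge1$, we have $|v'|\le2^{i+1}$ on $[2^{-i-1},2^{-i}]$ and on its reflection about $1/2$. After these intervals are rescaled to unit length, Step 1 applies. Use it with width $2^{i/(2r)}\epsilon$, and use the bracket $[0,1]$ at the two endpoints.

The $r$th power of the resulting $L_r$ size is at most $\sum_i2^{-i/2}\epsilon^r=O(\epsilon^r)$. The logarithm of the number of brackets is $O\bigl(\sum_i2^{-i/(4r)}\epsilon^{-1/2}\bigr)=O(\epsilon^{-1/2})$.

*Step 3: general $v$.* Cut $[0,1]$ into $\lceil\epsilon^{-r}\rceil$ equal pieces, and specify those containing the endpoints of the interval of concavity. There are $O(\epsilon^{-2r})$ choices. Use the bracket $[0,1]$ on these pieces, Step 2 between them, and $[0,0]$ elsewhere. The size is $O(\epsilon)$, and the logarithm of the number of brackets remains $O(\epsilon^{-1/2})$. ∎
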